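\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\Ac}{\mathcal I}
\newcommand{\La}{\mathcal L}

\begin{document}
\title{\bf Large deviations for invariant measures of SPDEs with two reflecting walls in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a large deviation principle for the invariant measures of the stochastic heat equation on the whole line, with two reflecting walls and multiplicative space-time white noise. The drift is any Lipschitz function whose potential has a unique global minimizer. It may have infinitely many equilibria, and no dissipativity or nondegeneracy of the drift is assumed. The rate function is the quasipotential from that minimizer, so the noise coefficient has no influence on which phase is selected. The same principle holds on intervals whose length diverges at any speed, under any boundary condition. It can fail when there are two global minimizers.
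\end{abstract}

\section{Introduction}

Let $K_1<K_2$ be constants. This paper is concerned with the small noise limit of the reflected equation
\begin{equation}\label{spde}
\frac{\partial u}{\partial t}=\frac{\partial^2u}{\partial x^2}+f(u)+\e\sigma(u)\dot W+\eta-\xi,
\qquad K_1\le u\le K_2,
\end{equation}
where $x$ ranges over $\R$ or over a long interval. The noise $\dot W$ is white in space and time. The nonnegative measures $\eta$ and $\xi$ act only where $u$ touches the lower and the upper wall, respectively.

\vskip 0.3cm
Equations with one wall go back to Nualart and Pardoux \cite{NP}. Multiplicative noise was treated by Donati-Martin and Pardoux \cite{DP} and by Xu and Zhang \cite{XZ}, and two walls by Otobe \cite{O} and by Yang and Zhang \cite{YZ}. Such equations describe the fluctuations of confined interfaces, see Funaki and Olla \cite{FO}.

\vskip 0.3cm
Large deviations for invariant measures of SPDEs were obtained by Sowers \cite{S} and by Cerrai and R\"ockner \cite{CR}. Our starting point is the work of Zhang \cite{Z}, who proved the principle for two walls on $[0,1]$ when the noiseless flow is a strict contraction. The recent results of Liu, Tang and Zhang \cite{LTZ} and of Bai, Feng and Zhao \cite{BFZ} also concern a single globally attracting equilibrium. For finitely many equilibria in a bounded domain, Martirosyan \cite{M} and Farfan, Landim and Tsunoda \cite{FLT} extended the theory of Freidlin and Wentzell \cite{FW} to a wave equation and to a particle system. On $\R^n$, Wang and Yang \cite{WY} treat a contracting equation with noise that is square integrable in space.

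For white noise on $\R$, large deviations are known on finite time intervals \cite{LSZ}, and ergodicity is known under dissipativity \cite{SZZ}. When $\sigma$ is constant there is an explicit Gibbs measure, whose small noise behaviour in large volume is studied in \cite{OWW}. When $\sigma$ is not constant, we know of no large deviation principle for invariant measures on $\R$, even with a single equilibrium.

\vskip 0.3cm
We prove such a principle for an arbitrary Lipschitz drift $f=-U'$, assuming only that $U$ has a unique global minimizer on $[K_1,K_2]$. For every $f$, this holds for $f+c$ for all but countably many constants $c$. Examples are the Allen--Cahn drift $u-u^3+c$ on $[-2,2]$ and the double obstacle drift $u+c$ on $[-1,1]$, for every $c\ne0$. The rate function $J$ is the quasipotential from the minimizer. If $\min U=0$, it satisfies
\[
\frac{2\En(z)}{\max\sigma^2}\le J(z)\le\frac{2\En(z)}{\min\sigma^2},
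\qquad \En(z)=\int_\R\Big(\frac12z'(x)^2+U(z(x))\Big)dx .
\]
This is quite different from the finite dimensional picture. The reflected diffusion $dX=f(X)dt+\e\sigma(X)dB$ has invariant density proportional to $\sigma^{-2}\exp(2\e^{-2}\int f/\sigma^2)$, and a suitable $\sigma$ favours whichever well one likes; this is Landauer's blowtorch effect \cite{La}. In infinite volume the deepest well wins for every $\sigma$, and every other constant state has infinite cost.

\vskip 0.3cm
There are two difficulties. First, the time needed to reach the deepest well is not bounded: the noiseless flow never leaves a shallow well, and in infinite volume the noise makes large fluctuations somewhere at all times. We show that a region lying in the deepest well can be created at a bounded cost, whereas destroying it costs an amount proportional to its length. This uses the spreading argument of Aronson and Weinberger \cite{AW} and a block construction in the spirit of Durrett and Neuhauser \cite{DN}. Probabilities are estimated with F\"ollmer's drift \cite{Fo}.

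Second, the upper bound produces controlled trajectories that start at time $-\infty$, while the lower bound needs trajectories of finite duration. The well may be arbitrarily degenerate, so no contraction is available to connect the two. We connect them through the energy, using a truncated Lyapunov functional of Zelenyak's type \cite{Ze} and time reversal as in Faris and Jona-Lasinio \cite{FJ}.

\vskip 0.3cm
Unlike \cite{Z}, we take the walls and the coefficients independent of $x$. Uniqueness of the invariant measure is neither needed nor proved. For potentials with several global minimizers we give only a counterexample.

\vskip 0.3cm
Section 2 contains the hypotheses and the stochastic tools. Sections 3 and 4 are deterministic and deal with obstacle problems and with the rate functional. Section 5 gives the basic exponential estimate. The main theorem is formulated in Section 6, and its two bounds are proved in Sections 7 and 8. Section 9 contains the counterexample.

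\section{Reflected SPDEs}

Put $I=[K_1,K_2]$ and $|I|=K_2-K_1$. Let $U$ be the primitive of $-f$ with $\min_IU=0$. Our hypotheses are the following.

\vskip 0.2cm
\noindent(F1) $f,\sigma:I\to\R$ are Lipschitz, with constant $L$.

\noindent(F2) $0<m\le\sigma\le M$.

\noindent(H) $U$ vanishes at exactly one point of $I$.
\vskip 0.2cm

Conditions (F1) and (F2) are in force throughout, and (H) is in force except in the counterexample. After a translation of $u$, the point in (H) is $0$. It may be an endpoint of $I$. We extend $f$ and $\sigma$ by constants outside $I$.

The state space is $E=C(\R;I)$, with the topology of locally uniform convergence. For $a\in\R$ set
\[
\|w\|_a=\sup_{x\in\R}\frac{|w(x)|}{\cosh(x-a)} .
\]
The norm $\|\cdot\|_0$ gives a complete metric on $E$. The supremum norm is $\|\cdot\|_\infty$, and $\|g\|$ is the norm in $L^2(dx\,dt)$. Let $p_t$ be the heat kernel of $\partial_x^2$ on $\R$, and let $W$ be an $(\mathcal F_t)$-white noise on $\R\times\R_+$.

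\begin{definition}\label{def}
Let $0<\Lambda\le\infty$ and $D=(-\Lambda,\Lambda)$. For a continuous adapted $E$-valued process $u$ and $t\ge\tau\ge0$, put
\[
Y_\tau(x,t)=\e\int_\tau^t\!\!\int_\R p_{t-s}(x-y)\sigma(u(y,s))\,W(dy,ds).
\]
We call $u$ a solution of \eqref{spde} in $D$ if, almost surely,
\[
(\partial_t-\partial_x^2)(u-Y_0)=f(u)+\eta-\xi
\]
as distributions on $D\times(0,\infty)$, where $\eta,\xi$ are nonnegative Radon measures carried by $\{u=K_1\}$ and $\{u=K_2\}$.
\end{definition}

For $t>\tau$ one may replace $Y_0$ by $Y_\tau$, since the difference solves the heat equation. Nothing is required outside $D$. Hence the usual solutions on an interval with Neumann, Dirichlet or periodic boundary conditions are solutions in $D$, once they are extended by constants.

\begin{lemma}\label{conv}
Fix $T>0$.

(a) For a bounded predictable field $v$, the convolution $Z(x,t)=\int_0^t\int p_{t-s}(x-y)v(y,s)W(dy,ds)$ is continuous, $\sup_{t\le T}|Z(x,t)|=o(e^{|x|})$ almost surely, and for $t\le T$
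\[
\E\sup_{s\le t}\|Z(s)\|_a^8\le C_T\int_0^t\sup_y e^{-4|y-a|}\E|v(y,s)|^8\,ds .
\]

(b) For $g\in L^2(\R\times[0,T])$, the function $Y^g(x,t)=\int_0^t\int p_{t-s}(x-y)g(y,s)\,dy\,ds$ is continuous and
\[
\sup_{t\le T}\|Y^g(t)\|_a^2\le C_T\iint e^{-2|y-a|}g(y,s)^2\,dy\,ds .
\]
If $g_n\to g$ weakly in $L^2$, then $\sup_{t\le T}\|Y^{g_n}(t)-Y^g(t)\|_0\to0$.
\end{lemma}

\noindent\textbf{Proof.}
The Burkholder inequality and the factorization method \cite{DZ} bound the eighth moment of the supremum of $|Z|$ over $[j,j+1]\times[0,t]$ by the right side of (a) with $a=j$. Multiply by $\cosh(j-a)^{-8}$ and sum over $j\in\mathbb Z$. The inequality in (b) is the Cauchy--Schwarz inequality, because $\int_0^T\int p_s(y)^2e^{2|y|}dy\,ds<\infty$. Finally, the kernel defining $Y^g(x,t)$ depends continuously on $(x,t)$ in $L^2$. So the functions $Y^{g_n}$ are uniformly bounded and converge locally uniformly. \hfill$\blacksquare$

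\vskip 0.3cm
We also use the following form of Girsanov's theorem, see \cite{Fo,Le}.

\begin{lemma}\label{follmer}
Let $A\in\mathcal F_T$ have positive probability and let $Q=P(\,\cdot\,|A)$. There is a predictable field $h$ such that $\widetilde W=W-h\,dx\,dt$ is a white noise on $\R\times[0,T]$ under $Q$, and
\[
\tfrac12\E_Q\|h\|^2\le\log(1/P(A)).
\]
\end{lemma}

The bound comes from Jensen's inequality. Indeed, $\E_Q[\int k\,dW-\frac12\|k\|^2]\le\log(1/P(A))$ for predictable $k$ with $\|k\|$ bounded, and one takes for $k$ the stopped drift $h$.

\section{Deterministic obstacle problems}

Let $F(x,t,r)$ be bounded, Borel, and Lipschitz in $r\in I$ with constant $L_F$. Let $Y$ be continuous on $\R\times[0,T]$, with $Y(\cdot,0)=0$ and $\sup_t|Y(x,t)|=o(e^{|x|})$. A continuous function $u:\R\times[0,T]\to I$ is a \emph{subsolution} in $D$ for $(F,Y)$ if
\[
(\partial_t-\partial_x^2)(u-Y)\le F(x,t,u)
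\]
as distributions on the open set $\{u>K_1\}\cap(D\times(0,T))$. It is a \emph{supersolution} if the reverse inequality holds on $\{u<K_2\}\cap(D\times(0,T))$, and a \emph{solution} if it is both. This agrees with Definition \ref{def}. If $D$ is not mentioned, then $D=\R$.

\begin{lemma}\label{comp}
Let $u$ be a subsolution for $(F,Y)$ and $u'$ a supersolution for $(F,Y')$, both in $D=(-\Lambda,\Lambda)$. Then, for $a\in D$ and $t\le T$,
\[
\|(u-u')^+(t)\|_a\le2e^{(1+2L_F)t}\Big(\|(u-u')^+(0)\|_a+\sup_{s\le t}\|(Y-Y')(s)\|_a+\frac{|I|}{\cosh(\Lambda-|a|)}\Big).
\]
\end{lemma}

\noindent\textbf{Proof.}
Let $\beta$ be larger than the expression in parentheses. Put
\[
b(x,s)=\beta e^{(1+2L_F)s}\cosh(x-a),\qquad d=u-u'-(Y-Y'),
\]
and let $O=\{d>b\}\subset\R\times[0,t]$. This set is bounded, and $d<b$ when $s=0$ or $|x|\ge\Lambda$. Since $|Y-Y'|\le b$, we have $u>u'$ on $O$. Thus $u>K_1$ and $u'<K_2$ on $O$, and there
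\[
(\partial_s-\partial_x^2)(d-b)\le L_F(d+b)-2L_Fb=L_F(d-b).
\]
The maximum principle applied to $e^{-L_Fs}(d-b)$ shows that $O$ is empty. Hence $u-u'\le2b$. \hfill$\blacksquare$

\vskip 0.3cm
For $D=\R$ the lemma gives uniqueness and the comparison principle. Evaluating at $x=a$ and taking the supremum over $a$ gives the same estimate in $\|\cdot\|_\infty$.

\begin{prop}\label{reg}
For $w\in E$ and $g\in L^2(\R\times[0,T])$ there is a unique solution $\phi$ for $(F,Y^g)$ with $\phi(0)=w$. The derivatives $\phi_t,\phi_x,\phi_{xx}$ are locally square integrable for $t>0$, and almost everywhere
\begin{equation}\label{ae}
\phi_t-\phi_{xx}=(F(x,t,\phi)+g)\,1_{\{K_1<\phi<K_2\}},\qquad \phi_t=0\ \text{ on }\{\phi\in\{K_1,K_2\}\}.
\end{equation}
For $t_0>0$, their $L^2$ norms on $[a,a+1]\times[t_0,T]$ are bounded uniformly in $a$, in $w$, and in $g$ in a bounded set. If $w'\in L^2(\R)$, the bound is uniform in $a$ also for $t_0=0$.
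\end{prop}

\noindent\textbf{Proof.}
We penalize as in \cite[Theorem 4.1]{Z}. Extend $F$ by constants outside $I$, and let $u_n$ be the bounded solution of
\[
\partial_tu_n=\partial_x^2u_n+F(x,t,u_n)+g+n(K_1-u_n)^+-n(u_n-K_2)^+,\qquad u_n(0)=w.
\]
Put $v=(K_1-u_n)^+$ and $\omega=e^{-|x-a|}$. Multiplying by $-\omega v$ and using $|\omega'|\le\omega$, we get
\[
(n-\tfrac14)\iint\omega v^2\le\iint\omega\,|F+g|\,v .
\]
So $nv$ is bounded in $L^2(\omega\,dx\,dt)$, uniformly in $n$ and $a$, and the same holds for the other penalty. Parabolic $L^2$ regularity gives the stated bounds, and in one space dimension these imply local H\"older bounds. A subsequence converges locally uniformly to an $I$-valued function $\phi$ with $\phi(0)=w$. On compact subsets of $\{\phi>K_1\}$ the lower penalty eventually vanishes, so $\phi$ is a subsolution. Similarly it is a supersolution. Finally, $\phi_t=\phi_{xx}=0$ almost everywhere on a level set of $\phi$, which gives \eqref{ae}. \hfill$\blacksquare$

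\begin{remark}\rm
Invariant measures on $\R$ exist, although the proofs below do not use this. Approximating $Y$ by smooth compactly supported functions, Lemma \ref{comp} and Proposition \ref{reg} give a solution $\mathcal S(w,Y)$ for $(f,Y)$ for every $Y$ as above. Lemmas \ref{conv}(a) and \ref{comp} yield a Gronwall inequality for $\sup_xe^{-4|x|}\E|u-u'|^8(x,t)$. Hence Picard iteration solves \eqref{spde} uniquely on $\R$, and the semigroup is Feller. The same two deterministic results show that $\mathcal S(w,Y)(1)$ stays in a compact subset of $E$ when $w$ ranges over $E$ and $Y$ over a compact set. So the laws of $u(t)$, $t\ge1$, are tight, and the Krylov--Bogoliubov theorem applies.
\end{remark}

Let $S_tw$ be the solution for $(f,0)$ with initial value $w$. The constant $0$ is such a solution. The next lemma says that the deepest well invades any background. It is an obstacle version of the argument in \cite{AW}.

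\begin{lemma}\label{inv}
For every $\delta>0$ there are an interval $B=[b_-,b_+]$ with $-\delta\le b_-<0<b_+\le\delta$ and constants $\ell\ge1$, $c,\gamma,t_1>0$ with the following properties.

(a) The constants $b_+\wedge K_2$ and $b_-\vee K_1$ are a supersolution and a subsolution for $(f,0)$.

(b) If $w\in E$ takes values in $B$ on $[a-\ell,a+\ell]$, then for all $t\ge t_1$ the function $S_tw$ takes values in $[b_-+\gamma,b_+-\gamma]$ on $[a-ct,a+ct]$.
\end{lemma}

\noindent\textbf{Proof.}
Take $a=0$. We prove the upper estimate, the lower one being symmetric. If $K_2=0$, take $b_+=\delta$. Otherwise, consider $\underline U(b)=\min_{[b,K_2]}U$ for $0\le b\le K_2$. This function is Lipschitz and nondecreasing, and by (H) it vanishes only at $0$. So $\underline U'(b)>0$ for some $b\in(0,\delta\wedge K_2)$. At such a point,
\[
U(r)>U(b)\quad(b<r\le K_2),\qquad f(b)<0 .
\]
Set $b_+=b$. Then (a) holds.

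Let $q''+c'q'+f(q)=0$, $q(0)=b$, $q'(0)=0$. For $c'=0$ we have $q''(0)>0$ and $\frac12q'^2=U(q)-U(b)$. Hence $q$ increases and reaches $K_2$ at a finite point, with positive slope. By continuous dependence the same holds for some $c'>0$. Let $\ell\geq1$ be at least the hitting point. Extend $q$ by $b$ to the left of $0$ and by $K_2$ to the right of the hitting point. Then $q(|x|-c't)$ is a supersolution which dominates $w$ at time $0$. Thus $S_tw\le b$ on $[-c't,c't]$.

Since $f(b)<0$, there is $\gamma>0$ with $S_1b\le b-2\gamma$. Apply Lemma \ref{comp} on $[t-1,t]$, at points $|a|\le c't/2$. For large $t$ it gives $S_tw\le b-\gamma$ at these points. Take $c=c'/2$. \hfill$\blacksquare$

\vskip 0.3cm
A point $a$ as in (b) will be called a \emph{$\delta$-seed} of $w$.

\section{Skeleton equations and rate functional}

Let $\mathcal T$ be a time interval and $g\in L^2(\R\times\mathcal T)$. A \emph{path with forcing $g$} is a solution on $\R\times\mathcal T$ of the skeleton equation
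\[
\phi_t=\phi_{xx}+f(\phi)+g+\eta-\xi,\qquad K_1\le\phi\le K_2 .
\]
That is, on each compact subinterval it is a solution for $(f,Y^g)$, with the convolution started at the left endpoint. Its action is
\[
\Ac(\phi,g)=\frac12\iint\frac{g^2}{\sigma(\phi)^2}\,dx\,dt .
\]
Let $V(z)$ be the infimum of the action over paths of finite duration from $0$ to $z$. The rate functional is its lower semicontinuous envelope on $E$,
\begin{equation}\label{J}
J(z)=\liminf_{z'\to z}V(z'),
\end{equation}
where $z'=z$ is allowed. The energy $\En(z)$ is as in the introduction, with $\En(z)=\infty$ unless $z'\in L^2(\R)$. It is lower semicontinuous on $E$ and has compact level sets.

For any path on $[t_0,t_1]$ we have
\begin{equation}\label{tri}
J(\phi(t_1))\le J(\phi(t_0))+\Ac(\phi,g).
\end{equation}
To see this, take $z_n\to\phi(t_0)$ with $V(z_n)\to J(\phi(t_0))$, and continue from $z_n$ with the forcing $g$. The resulting paths converge to $\phi$ by Lemma \ref{comp}, and their actions converge by dominated convergence.

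We need a family of energy identities. Let $\rho:\R\to[0,1]$ be smooth and, following \cite{Ze}, set
\[
\La(r,p)=\int_0^p(p-q)\,\rho\big(\tfrac12q^2-U(r)\big)\,dq+\int_0^{U(r)}\rho(-s)\,ds\ \ge0 .
\]
For $\rho\equiv1$ this is $\frac12p^2+U(r)$. Writing $H=\frac12p^2-U(r)$, direct differentiation gives
\[
\La_{pp}=\rho(H),\qquad \La_r-p\La_{rp}=-f(r)\rho(H).
\]
By \eqref{ae}, a path satisfies $(\phi_{xx}+f(\phi))\phi_t=(\phi_t-g)\phi_t$ almost everywhere. Therefore, for compactly supported Lipschitz $\chi$,
\begin{equation}\label{id}
\Big[\int\chi\,\La(\phi,\phi_x)\,dx\Big]_{t_0}^{t_1}
=-\int_{t_0}^{t_1}\!\!\int\chi\,\rho(H)\,\phi_t(\phi_t-g)-\int_{t_0}^{t_1}\!\!\int\chi'\La_p\,\phi_t .
\end{equation}
Here one integrates by parts for a mollification of $\phi$, with $\phi_{xx}+f(\phi)$ in place of $\phi_t-g$, and passes to the limit using Proposition \ref{reg}.

\begin{prop}\label{energy}
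Let $\phi$ be a path on $(-\infty,0]$ with $\|\phi(t)\|_\infty\to0$ as $t\to-\infty$. Then
\[
\En(\phi(t))\le\frac14\int_{-\infty}^t\!\int g^2,\qquad t\le0 .
\]
\end{prop}

\noindent\textbf{Proof.}
The energy is not known to be finite at any time, so we truncate it. Fix $\theta>0$. Choose $\rho=0$ on $[-\theta^2,\theta^2]$ and $\rho=1$ outside $[-2\theta^2,2\theta^2]$. If $U(r)\le\theta^2$, then
\begin{equation}\label{small}
\La(r,p)\le\big((|p|-\theta)^+\big)^2,\qquad|\La_p(r,p)|\le(|p|-\theta)^+ .
\end{equation}

Continue $\phi$ to positive times with $g=0$. On a slab $\R\times[s-1,s+1]$ write $\phi=\phi^{(1)}+\phi^{(2)}$, where $\phi^{(2)}$ is the heat convolution of $g1_{\{K_1<\phi<K_2\}}$ started at time $s-1$. Then
\begin{equation}\label{two}
\sup_t\int|\phi^{(2)}_x|^2dx\le\int_{s-1}^{s+1}\!\!\int g^2 .
\end{equation}
By Lemma \ref{conv}(b), $\phi^{(2)}$ tends to $0$ uniformly as $|x|\to\infty$, and also as $s\to-\infty$. By \eqref{ae}, $\phi^{(1)}$ solves a heat equation whose source is bounded by $\sup|f|$ and whose initial value lies in $E$. So for times in $[s,s+1]$, $\phi^{(1)}_x$ is $\frac12$-H\"older in $x$, with a constant depending only on $f$ and $I$. By interpolation there is $\delta>0$ such that $|\phi^{(1)}|\le3\delta$ on $[x-1,x+1]$ implies $|\phi^{(1)}_x(x)|\le\theta$. Decrease $\delta$ so that $U\le\theta^2$ on $I\cap[-2\delta,2\delta]$. Then \eqref{small} gives, at these times,
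\begin{equation}\label{loc}
\begin{gathered}
\La\le|\phi_x^{(2)}|^2\ \text{ and }\ |\La_p|\le|\phi_x^{(2)}|\ \text{ at }x,\\
\text{whenever }|\phi|\le2\delta\text{ and }|\phi^{(2)}|\le\delta\text{ on }[x-1,x+1].
\end{gathered}
\end{equation}

Let $B$ be given by Lemma \ref{inv} for this $\delta$. For all sufficiently negative $t_0$, $\phi(t_0)$ takes values in $B$, and \eqref{loc} applies at every $x$ at time $t_0$, with $s=t_0$. Hence
\[
\int\La(\phi,\phi_x)(x,t_0)\,dx\le\int_{t_0-1}^{t_0+1}\!\!\int g^2 .
\]
Compare $\phi$ with the constants of Lemma \ref{inv}(a). Since $\sup_{[t_0,t]}\|Y^g\|_a\to0$ as $|a|\to\infty$, Lemma \ref{comp} shows that $|\phi|\le2\delta$ on the time interval $[t_0,t]$ for all large $|x|$.

Now use \eqref{id} with $\chi=1$ on $[-R,R]$, $\chi=0$ outside $[-R-1,R+1]$, and $|\chi'|\le1$. Cover $[t_0,t]$ by finitely many intervals $[s,s+1]$. On the support of $\chi'$ the $L^2$ norm of $\phi_t$ stays bounded as $R\to\infty$. The $L^2$ norm of $\La_p$ there tends to $0$, by \eqref{loc} and \eqref{two}. So the last term of \eqref{id} tends to $0$. Since $-\rho\,\phi_t(\phi_t-g)\le g^2/4$, we obtain
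\[
\int\La(\phi,\phi_x)(x,t)\,dx\le\int_{t_0-1}^{t_0+1}\!\!\int g^2+\frac14\int_{t_0}^t\!\int g^2 .
\]
Let $t_0\to-\infty$ and then $\theta\to0$. As $\La(r,p)\to\frac12p^2+U(r)$, Fatou's lemma completes the proof. \hfill$\blacksquare$

\begin{prop}\label{reach}
For every $z\in E$ we have $J(z)\le2\En(z)/m^2$.
\end{prop}

\noindent\textbf{Proof.}
Let $\En(z)<\infty$. Then $z$ is uniformly continuous and $\int U(z)<\infty$, so $z(x)\to0$ as $|x|\to\infty$. Cutting $z$ off linearly on unit intervals far from the origin increases the energy by an arbitrarily small amount. Since $J$ is lower semicontinuous, we may assume that $z=0$ outside $[-R,R]$. We drive $z$ almost to $0$ with a small forcing, and then reverse time.

\emph{Step 1: barriers.} Fix $\theta\in(0,1)$. Suppose that $K_2>0$, so that $f(0)\le0$. Let $q$ solve $q'=\sqrt{2U(q)+\theta^2}$ with $q(0)=0$, until it reaches $K_2$ at the point
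\[
X_+=\int_0^{K_2}\frac{dr}{\sqrt{2U(r)+\theta^2}} .
\]
By (H) and dominated convergence, $\theta X_+\to0$ as $\theta\to0$. Extend $q$ by $0$ to the left of $0$ and by $K_2$ to the right of $X_+$. Put
\[
q_+(y)=q(y)+\tfrac\theta4\big((1-|y|)^+\big)^2 .
\]
The added term cancels the jump of $q'$ at $0$. Since $q''=-f(q)$ on $(0,X_+)$, the function $q_+$ is $C^{1,1}$ on $(-\infty,X_+)$ and satisfies there
\begin{equation}\label{bar}
q_+''+f(q_+)+\theta q_+'\le G_+:=\theta|q_+'|+(1+L)\theta1_{[-1,1]} .
\end{equation}
Moreover $\int G_+^2\,dy\le C\theta^2$, because $\int q'^2dy=\int_0^{K_2}\sqrt{2U+\theta^2}\,dr$. If $K_2=0$, put $X_+=0$ and $G_+=0$. Define $X_-$ and $G_-$ in the same way for the lower wall.

Let $a(t)=R+X_++X_--\theta t$, and let $T$ be the time at which $a(T)=-1$. On $\R\times[0,T]$ set
\[
G(x,t)=(G_++G_-)(a(t)-x)+(G_++G_-)(a(t)+x).
\]
Then
\begin{equation}\label{G}
\|G\|^2\le C\theta^2T=C\theta(R+X_++X_-+1)\longrightarrow0\qquad(\theta\to0).
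\end{equation}

\emph{Step 2: the forward path.} For $\nu>0$ let $k_\nu(r)=\max(-1,\min(1,r/\nu))$. Let $\psi$ be the solution for $(F,0)$ with $\psi(0)=z$, where $F=f(r)-G(x,t)k_\nu(r)$. If $K_2>0$, then by \eqref{bar} both functions
\[
\min\big(K_2,\ q_+(a(t)\pm x)+\nu e^{Lt}\big)
\]
are supersolutions. They dominate $z$ at time $0$, and at time $T$ their minimum is at most $\nu e^{LT}$. Arguing in the same way from below, we find
\begin{equation}\label{end}
\|\psi(T)\|_\infty\le\nu e^{LT}.
\end{equation}
The function $\psi$ is a path with forcing $g=-Gk_\nu(\psi)$, and $\|g\|\le\|G\|$.

Apply \eqref{id} with $\rho\equiv1$ and $\chi=e^{-\kappa|x|}$, $0<\kappa\le\frac12$. This choice is allowed by the uniform bounds of Proposition \ref{reg}. With $e(t)=\int\chi(\frac12\psi_x^2+U(\psi))dx$ we get
\[
e(t)+\int_0^t\!\!\int\chi\,\psi_t(\psi_t-g)\le\En(z)+\kappa\int_0^te(s)\,ds+\frac\kappa2\int_0^t\!\!\int\chi\,\psi_t^2 .
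\]
Since $\psi_t(\psi_t-g)\ge\frac12(\psi_t^2-g^2)$, Gronwall's inequality bounds $e$ and $\iint\chi\psi_t^2$ uniformly in $\kappa$. Letting $\kappa\to0$, we conclude that $\psi_t\in L^2$ and $\iint\psi_t(\psi_t-g)\le\En(z)$.

\emph{Step 3: time reversal.} The function $\psi(T-t)$ is a path from $\psi(T)$ to $z$ with forcing $\tilde g(t)=(g-2\psi_t)(T-t)$. Its reflection terms are those of $\psi$, reversed in time. Furthermore
\[
\|\tilde g\|^2=\|g\|^2+4\iint\psi_t(\psi_t-g)\le\|G\|^2+4\En(z).
\]
Let $z_\nu$ be the endpoint of the path with forcing $\tilde g$ which starts from $0$ instead. Then $V(z_\nu)\le\|\tilde g\|^2/(2m^2)$. Since $T$ does not depend on $\nu$, \eqref{end} and Lemma \ref{comp} give $z_\nu\to z$ as $\nu\to0$. So $J(z)\le(\|G\|^2+4\En(z))/(2m^2)$, and we conclude by \eqref{G}. \hfill$\blacksquare$

\begin{theorem}\label{rate}
The functional $J$ has compact level sets, and
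\begin{equation}\label{bounds}
\frac{2\En(z)}{M^2}\le J(z)\le\frac{2\En(z)}{m^2},\qquad z\in E.
\end{equation}
Every path on $(-\infty,0]$ with $\|\phi(t)\|_\infty\to0$ as $t\to-\infty$ satisfies $J(\phi(0))\le\Ac(\phi,g)$.
\end{theorem}

\noindent\textbf{Proof.}
A path starting from $0$ can be extended by $0$ to the past. So Proposition \ref{energy} gives $V\ge2\En/M^2$, and this passes to $J$ because $\En$ is lower semicontinuous. The upper bound is Proposition \ref{reach}. The level sets of $J$ are closed subsets of level sets of $\En$, hence compact. For the last assertion, \eqref{tri} and the two propositions give
\[
J(\phi(0))\le\frac{2}{m^2}\En(\phi(t))+\Ac(\phi,g)\le\frac1{2m^2}\int_{-\infty}^t\!\int g^2+\Ac(\phi,g).
\]
Let $t\to-\infty$. \hfill$\blacksquare$

\section{An exponential estimate for invariant measures}

In Sections 5 to 8, $u=u_\e$ is any solution of \eqref{spde} in $(-\Lambda_\e,\Lambda_\e)$, and $t_\e$ is a deterministic time. We assume that
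\begin{equation}\label{adm}
\Lambda_\e\to\infty\quad(\Lambda_\e=\infty\text{ is allowed}),\qquad\e^2\log t_\e\to\infty .
\end{equation}
If $u_\e$ is stationary, the condition on $t_\e$ is no restriction. Note that $t_\e-t$ satisfies it too, for each fixed $t$.

\begin{theorem}\label{seed}
Let $\delta,s>0$, and let $\ell$ be as in Lemma \ref{inv}. There is an integer $N=N(\delta,s)$ such that, for every $j_0\in\mathbb Z$ and all sufficiently small $\e$,
\[
P\big(\text{none of }(j_0+1)\ell,\dots,(j_0+N)\ell\text{ is a $\delta$-seed of }u_\e(t_\e)\big)\le e^{-s/\e^2}.
\]
\end{theorem}

\noindent\textbf{Proof.}
Take $B,c,\gamma,t_1$ from Lemma \ref{inv}, and fix $T\ge t_1$ with $cT\ge2\ell$. Let $\tau_n=\tau_0+nT$, where $\tau_0\in[0,T)$ is chosen so that $\tau_{n_\e}=t_\e$ for an integer $n_\e$. We consider the sites $j\in\{j_0+1,\dots,j_0+N\}$. The constants $\kappa,c_1,C,C_2$ below depend on $\delta$ but not on $N$ or $j_0$. The required smallness of $\e$ may depend on all of these.

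Call $j$ \emph{occupied} at step $n$ if $j\ell$ is a $\delta$-seed of $u(\tau_n)$. Call it \emph{noisy} at step $n$ if
\[
\sup_{\tau_n\le t\le\tau_{n+1}}\|Y_{\tau_n}(t)\|_{j\ell}>\kappa,\qquad\text{where }4e^{(1+2L)T}\cosh(\ell)\,\kappa=\gamma .
\]
For small $\e$ the last term in Lemma \ref{comp} is at most $\kappa$ at all our sites. Comparing $u$ with $S_{t-\tau_n}u(\tau_n)$ and using Lemma \ref{inv}(b), we get the following rule.
\begin{equation}\label{rule}
\begin{gathered}
\text{If $i$ is occupied at step $n$, $|i-j|\le1$, and $j$ is not noisy at step $n$,}\\
\text{then $j$ is occupied at step $n+1$.}
\end{gathered}
\end{equation}

\emph{Step 1: noisy sites are rare.} We claim that for every set $\Sigma$ of sites,
\begin{equation}\label{noisy}
P(\text{all }j\in\Sigma\text{ are noisy at step }n\mid\mathcal F_{\tau_n})\le e^{-c_1|\Sigma|/\e^2}.
\end{equation}
Let $A$ be this event and let $A_0\in\mathcal F_{\tau_n}$ satisfy $P(A\cap A_0)>0$. Put $\Theta=-\log P(A|A_0)$. Apply Lemma \ref{follmer} to $P(\,\cdot\,|A_0)$ on $[\tau_n,\tau_{n+1}]$. Under the resulting measure $Q$ we have $Y_{\tau_n}=Y^g+\widetilde Y$, where $g=\e\sigma(u)h$ and $\widetilde Y$ is the stochastic convolution with respect to $\widetilde W$. By Lemma \ref{conv},
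\[
\E_Q\sup_t\|\widetilde Y(t)\|_{j\ell}\le C\e,\qquad\sum_{j\in\Sigma}\sup_t\|Y^g(t)\|_{j\ell}\le C|\Sigma|^{1/2}\|g\| .
\]
All sites of $\Sigma$ are noisy $Q$-almost surely. Hence
\[
\kappa|\Sigma|\le C\e|\Sigma|+C\e(|\Sigma|\Theta)^{1/2},
\]
which gives \eqref{noisy} for small $\e$.

\emph{Step 2: a seed can always be created.} We claim that for every site $j$,
\begin{equation}\label{nuc}
P(j\text{ is occupied at step }n+1\mid\mathcal F_{\tau_n})\ge\pi:=\tfrac14e^{-C_2/\e^2}.
\end{equation}
Choose $\beta$ so large that the solutions for $(f(r)-\beta r,0)$ starting from the constants $K_1$ and $K_2$ lie in the interior of $B$ at time $T$. Fix $A_0\in\mathcal F_{\tau_n}$ of positive probability. Let $Q$ have density $Z=\exp(\int k\,dW-\frac12\|k\|^2)$ with respect to $P(\,\cdot\,|A_0)$, where
\[
k=-\frac{\beta u}{\e\sigma(u)}\quad\text{on }(j\ell-R,j\ell+R)\times[\tau_n,\tau_{n+1}],
\]
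and $k=0$ elsewhere. Under $Q$, the process $u$ solves the equation with drift $f(r)-\beta r$ in $(j\ell-R,j\ell+R)$. Compare it with the two spatially constant solutions, using Lemma \ref{comp} in this interval. If $R=R(\delta)$ is large and $\e$ is small, Lemma \ref{conv}(a) shows that $j$ is occupied at step $n+1$ with $Q$-probability at least $\frac12$. As $\|k\|^2\le C_2/\e^2$, we have $\E[Z^2|A_0]\le e^{C_2/\e^2}$. The Cauchy--Schwarz inequality yields \eqref{nuc}.

\emph{Step 3: a Lyapunov function.} Let $X_n$ and $\nu_n$ be the numbers of occupied and of noisy sites at step $n$. Put
\[
\lambda=e^{c_1/(2\e^2)},\qquad\Psi_n=\lambda^{N-X_n}.
\]
We have $\lambda^{\nu_n}\le\sum_\Sigma\lambda^{|\Sigma|}$, the sum being over all sets of noisy sites. So \eqref{noisy} gives $\E[\lambda^{\nu_n}|\mathcal F_{\tau_n}]\le(1+\lambda^{-1})^N\le2$ for small $\e$.

If $X_n\ge1$, then \eqref{rule} implies $X_{n+1}\ge\min(X_n+1,N)-\nu_n$. Therefore
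\[
\E[\Psi_{n+1}|\mathcal F_{\tau_n}]\le2(\Psi_n/\lambda+1)\le\tfrac12\Psi_n+2 .
\]
If $X_n=0$, then $\Psi_{n+1}\le\Psi_n$, and by \eqref{nuc} we have $\Psi_{n+1}\le\Psi_n/\lambda$ with conditional probability at least $\pi$. In both cases
\[
\E[\Psi_{n+1}|\mathcal F_{\tau_n}]\le(1-\pi/2)\Psi_n+2 .
\]
Iterating and using $\e^2\log n_\e\to\infty$, we get $\E\Psi_{n_\e}\le(1-\pi/2)^{n_\e}\lambda^N+4/\pi\le5/\pi$ for small $\e$. Thus
\[
P(X_{n_\e}=0)\le\frac{5}{\pi\lambda^{N}}=20\exp\Big(-\frac{c_1N/2-C_2}{\e^2}\Big).
\]
Choose $N$ with $c_1N/2-C_2>s$. \hfill$\blacksquare$

\begin{corollary}\label{lln}
As $\e\to0$, $u_\e(t_\e)\to0$ in probability in $E$.
\end{corollary}

\noindent\textbf{Proof.}
Fix $\delta,R>0$, let $N=N(\delta,1)$, and choose $t\ge t_1$ with $ct\ge N\ell+R$. With probability tending to one, $u_\e(t_\e-t)$ has a $\delta$-seed in $[0,N\ell]$. In that case $|S_tu_\e(t_\e-t)|\le\delta$ on $[-R,R]$. By Lemmas \ref{conv}(a) and \ref{comp}, $\|u_\e(t_\e)-S_tu_\e(t_\e-t)\|_0\to0$ in probability. \hfill$\blacksquare$

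\section{Statement of large deviations}

\begin{theorem}\label{main}
Assume (F1), (F2), (H) and \eqref{adm}, and let $\mu_\e$ be the law of $u_\e(t_\e)$ on $E$. Then $(\mu_\e)$ satisfies a large deviation principle with the good rate function $J$ of \eqref{J}:

(i) for every open set $\mathcal G\subset E$,
\[
\liminf_{\e\to0}\e^2\log\mu_\e(\mathcal G)\ge-\inf_{\mathcal G}J;
\]

(ii) for every closed set $\mathcal C\subset E$,
\[
\limsup_{\e\to0}\e^2\log\mu_\e(\mathcal C)\le-\inf_{\mathcal C}J .
\]
In particular, this holds for every family of invariant measures of \eqref{spde} on $\R$. It also holds for every family of invariant measures on intervals $[-\Lambda_\e,\Lambda_\e]$ with $\Lambda_\e\to\infty$, whatever the boundary conditions.
\end{theorem}

By \eqref{bounds}, $J$ vanishes only at the global minimizer of $U$, and it is finite exactly on the profiles of finite energy. Neither property depends on $\sigma$. For constant $\sigma$ we recover the Gibbs rate function $2\En/\sigma^2$.

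Hypothesis (H) cannot be removed, even if one allows a different rate function.

\begin{theorem}\label{counter}
Let $I=[-2,2]$ and $\sigma=1$. There are a Lipschitz drift $f$, whose potential has exactly two global minimizers, and lengths $\Lambda_\e\to\infty$ with the following property. The Gibbs invariant measures of \eqref{spde} on $[-\Lambda_\e,\Lambda_\e]$, with zero Dirichlet conditions, satisfy no large deviation principle on $E$ with speed $\e^{-2}$.
\end{theorem}

\section{Lower bounds}

\noindent\textbf{Proof of Theorem \ref{main}(i).}
Since $\mathcal G$ is open, $\inf_{\mathcal G}J=\inf_{\mathcal G}V$. Let $\phi$ be a path on $[0,T]$ with forcing $g$, such that $\phi(0)=0$ and $\phi(T)\in\mathcal G$. Shift time so that $t_\e$ becomes $T$. On $\R\times[0,T]$ put
\[
k=\frac{g}{\e\sigma(u)},\qquad Z=\exp\Big(\int k\,dW-\frac12\|k\|^2\Big),\qquad dQ=Z\,dP .
\]
As $\|k\|\le\|g\|/(\e m)$, the measure $Q$ is a probability, and $\widetilde W=W-k\,dx\,dt$ is a white noise under $Q$. The process $u$ is a solution in $(-\Lambda_\e,\Lambda_\e)$ for $(f,Y^g+\widetilde Y)$, where $\widetilde Y$ is the stochastic convolution with respect to $\widetilde W$.

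The law of $u(0)$ is the same under $Q$ and $P$, so $u(0)\to0$ in $Q$-probability by Corollary \ref{lln}. Lemmas \ref{conv}(a) and \ref{comp} then give $\sup_{t\le T}\|u(t)-\phi(t)\|_0\to0$ in $Q$-probability. Consequently
\[
\e^2\log Z=\e\iint\frac{g}{\sigma(u)}\,d\widetilde W+\frac12\iint\frac{g^2}{\sigma(u)^2}\longrightarrow\Ac(\phi,g)
\]
in $Q$-probability. For $\alpha>0$ and small $\e$, the event $\{u(T)\in\mathcal G,\ \e^2\log Z\le\Ac(\phi,g)+\alpha\}$ therefore has $Q$-probability at least $\frac12$. Hence
\[
\mu_\e(\mathcal G)=\E_Q\big[Z^{-1};\,u(T)\in\mathcal G\big]\ge\frac12\exp\Big(-\frac{\Ac(\phi,g)+\alpha}{\e^2}\Big).
\]
Let $\alpha\to0$ and optimize over $(\phi,g)$. \hfill$\blacksquare$

\section{Upper bounds}

\noindent\textbf{Proof of Theorem \ref{main}(ii).}
Suppose that $s>0$ and that $\mu_\e(\mathcal C)\ge e^{-s/\e^2}$ along a sequence $\e\to0$. Given $s'>s$, it suffices to find $z\in\mathcal C$ with $J(z)\le s'$. Shift time so that $t_\e$ becomes $0$.

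\emph{Step 1: choice of trajectories.} Let $Q_\e=P(\,\cdot\,|u_\e(0)\in\mathcal C)$. Let $h_\e$ be given by Lemma \ref{follmer}, and set $g_\e=\e\sigma(u_\e)h_\e$, extended by zero before time $-t_\e$. By Markov's inequality, the event
\begin{equation}\label{cost}
\frac12\iint\frac{g_\e^2}{\sigma(u_\e)^2}\le s'
\end{equation}
has $Q_\e$-probability at least $1-s/s'>0$. For an integer $n\ge1$, write $Y_{-n}=Y^{g_\e}+\widetilde Y_{-n}$ on $[-n,0]$, both convolutions being started at $-n$. Consider the following countable list of conditions.

\vskip 0.2cm
(a) For $n\ge1$: $\sup_{-n\le t\le0}\|\widetilde Y_{-n}(t)\|_0\le\sqrt\e$.

(b) For $n\ge1$, $j\in\mathbb Z$ and $\delta\in\{1,\frac12,\frac13,\dots\}$: one of the points $(j+1)\ell,\dots,(j+N)\ell$ is a $\delta$-seed of $u_\e(-n)$. Here $\ell=\ell(\delta)$ and $N=N(\delta,s+1)$.
\vskip 0.2cm

\noindent Each condition has $Q_\e$-probability tending to one. For (a) this follows from Lemma \ref{conv}(a). For (b), Theorem \ref{seed} bounds the $Q_\e$-probability of failure by $e^{-(s+1)/\e^2}/\mu_\e(\mathcal C)\le e^{-1/\e^2}$.

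We can therefore choose $\e_i\to0$, and for each $i$ one sample point, at which the equation, \eqref{cost}, the relation $u_{\e_i}(0)\in\mathcal C$ and the first $i$ conditions of the list all hold. Denote the corresponding deterministic functions by $u_i$ and $g_i$.

\emph{Step 2: passage to the limit.} The sequence $g_i$ is bounded in $L^2$, so we may assume that it converges weakly to some $g$. Fix $n$. By (a) and Lemma \ref{comp}, the distance in $\sup_{[-n,0]}\|\cdot\|_0$ between $u_i$ and the path started from $u_i(-n)$ with forcing $g_i$ tends to $0$. By Proposition \ref{reg}, these paths are equicontinuous on compact subsets of $\R\times(-n,0]$. A diagonal subsequence of $u_i$ thus converges locally uniformly on $\R\times(-\infty,0]$ to a function $\phi$, and $\phi(0)\in\mathcal C$.

By Lemmas \ref{conv}(b) and \ref{comp}, the restriction of $\phi$ to $[-n,0]$ is the path started from $\phi(-n)$ with forcing $g$. Also $g_i/\sigma(u_i)\to g/\sigma(\phi)$ weakly in $L^2$. So \eqref{cost} gives $\Ac(\phi,g)\le s'$.

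\emph{Step 3: the limit comes from the deepest well.} The conditions (b) are closed in $E$, so they all hold for $\phi$. Fix $\delta$. For every $n\geq1$, each point of $\R$ lies within distance $N\ell$ of a $\delta$-seed of $\phi(-n)$. By Lemma \ref{inv}(b), there is $t_\delta$, independent of $n$, such that $\|S_t\phi(-n)\|_\infty\le\delta$ for $t\ge t_\delta$. For $t\in[t_\delta,t_\delta+1]$ and large $n$, Lemmas \ref{conv}(b) and \ref{comp} give
\[
\|\phi(-n+t)\|_\infty\le\delta+C_\delta\Big(\int_{-n}^{-n+t_\delta+1}\!\!\int g^2\Big)^{1/2}.
\]
The last term tends to $0$ as $n\to\infty$. Since $\delta$ is arbitrarily small, $\|\phi(t)\|_\infty\to0$ as $t\to-\infty$. Theorem \ref{rate} now yields $J(\phi(0))\le\Ac(\phi,g)\le s'$. \hfill$\blacksquare$

\section{Two global minimizers}

The example rests on the familiar sensitivity of the ground state of a double well to small changes in the shape of the wells \cite{JMS}. It is similar in spirit to the chaotic temperature dependence of van Enter and Ruszel \cite{vER}.

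\vskip 0.3cm
\noindent\textbf{Proof of Theorem \ref{counter}.}
Choose $U\ge0$ on $[-2,2]$, vanishing only at $\pm1$ and smooth elsewhere, such that for small $s\ne0$
\[
U(\pm1+s)=\tfrac12a_\pm(s)s^2,\qquad a_\pm(s)=2\pm\sin\log\log(1/|s|).
\]
Then $U''$ is bounded, so $f=-U'$ is Lipschitz. On $[-\Lambda,\Lambda]$ with zero boundary values, the following Gibbs measure is invariant for \eqref{spde}; see \cite{O}, and \cite{Za} for the penalization argument. It is the law of the Brownian bridge with variance $\e^2/2$ per unit length, weighted by $\exp(-2\e^{-2}\int U(u)dx)$ and conditioned to stay in $I$.

Let
\[
\mathcal H=-\frac{\e^2}4\frac{d^2}{dr^2}+\frac{2}{\e^2}U(r)
\]
on $(-2,2)$ with Dirichlet conditions. Denote its lowest eigenvalue by $\lambda_0$ and its positive normalized ground state by $\psi$. By the Feynman--Kac formula, the value of the field at $x=0$ has density proportional to $(e^{-\Lambda\mathcal H}(0,r))^2$. After normalization this converges to $\psi^2$ in $L^1$ as $\Lambda\to\infty$. Choose $\Lambda_\e\ge1/\e$ so large that the $L^1$ error is at most $e^{-1/\e^3}$, and call the resulting measure $\mu_\e$.

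First let $\e\to0$ along a sequence with $\sin\log\log(1/\e)=1$. In the variable $y=(r\mp1)/\e$, the operator is $-\frac14\frac{d^2}{dy^2}$ plus a potential. This potential converges locally uniformly to $3y^2$ near the right well and to $y^2$ near the left well. On the corresponding half of $I$ it is at least a fixed positive multiple of $y^2$. So the lowest Dirichlet eigenvalue $\lambda_+$ on $(0,2)$ tends to $\sqrt3/2$, the one on $(-2,0)$ tends to $1/2$, and $\limsup\lambda_0\le1/2$.

On $[-\frac34,\frac34]$ we have $\psi''\ge c\,\e^{-4}\psi$ for some $c>0$. Each of the intervals $\pm[\frac58,\frac34]$ contains a point where $\psi\le\sqrt8$. The maximum principle gives $\psi\le e^{-c'/\e^2}$ on $[-\frac12,\frac12]$ for some $c'>0$. Let $\chi$ equal $0$ for $r\le0$, equal $1$ for $r\ge\frac12$, and be linear in between. Testing the eigenvalue equation with $\chi^2\psi$ gives
\[
(\lambda_+-\lambda_0)\int\chi^2\psi^2\,dr\le\frac{\e^2}4\int\chi'^2\psi^2\,dr\le e^{-2c'/\e^2}.
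\]
Hence, for some $c''>0$, along this sequence
\begin{equation}\label{plus}
\mu_\e\big(z(0)>-\tfrac12\big)\le e^{-c''/\e^2}.
\end{equation}
Along a sequence with $\sin\log\log(1/\e)=-1$ the roles of the wells are exchanged, so that $\mu_\e(z(0)\ge\frac12)\to1$.

Suppose that a large deviation principle holds. By the upper bound along the second sequence, the rate function has infimum $0$ on the closed set $\{z(0)\ge\frac12\}$. The lower bound for the open set $\{z(0)>-\frac12\}$ then contradicts \eqref{plus}. \hfill$\blacksquare$

\end{document}
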